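\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\E{\mathbf E}\def\P{\mathbf P}\def\R{\mathbb R}\def\N{\mathcal N}\def\C{\mathcal C}
\def\tr{\operatorname{tr}}\def\op{\mathrm{op}}\def\one{\mathbf 1}\def\e{\epsilon}

\begin{document}
\title{\bf Signal detection in sparse linear regression with unknown variance and unknown design covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether an $s$-sparse regression vector is null, given $N$ observations with $p$ Gaussian covariates, when neither the noise variance nor the design covariance is known. Let $L=s\log(ep/s)$ be at most a small multiple of $N$. Under the sparse Riesz condition we determine the minimax separation rate up to constants. For $s>\sqrt p$ its square is $N^{-1}\min(\sqrt p+p\sqrt L/N,\ s^{1/2}p^{1/4})$. Thus the rate $\sqrt p/N$ of independent covariates survives as long as $pL\lesssim N^2$, and two slower regimes appear beyond that point. For $p$ up to $N^{4/3}$, within a logarithmic factor, the same rate is minimax with no assumption on the covariance. We also prove a low-degree bound indicating that polynomial-time tests lose a power of $N$ in part of this range.
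\end{abstract}

\section{Introduction}

We observe $(X,Y)$ with
\[
Y=X\theta+\sigma\xi .
\]
The rows of the $N\times p$ matrix $X$ are independent $\N(0,\Sigma)$ vectors, and $\xi\sim\N(0,I_N)$ is independent of $X$. The vector $\theta$ belongs to the set $B_0(s)$ of vectors with at most $s$ nonzero entries. The noise level $\sigma>0$ and the positive definite matrix $\Sigma$ are unknown. We write $\P_{\theta,\sigma,\Sigma}$ for the law of the data and $\|\theta\|_\Sigma^2=\theta^T\Sigma\theta$.

\medskip
{\bf Signal detection.} The risk of a test $\Delta$ of the hypothesis $\theta=0$, over a class $\C$ of covariance matrices, is
\[
R(\Delta,\C,\rho)=\sup_{\Sigma\in\C,\,\sigma>0}\P_{0,\sigma,\Sigma}(\Delta=1)
+\sup_{\Sigma\in\C,\,\sigma>0}\ \sup_{\theta\in B_0(s),\,\|\theta\|_\Sigma\ge\sigma\rho}\P_{\theta,\sigma,\Sigma}(\Delta=0).
\]
For a fixed $\delta\in(0,1)$, the minimax separation rate is $\rho_*(\C)=\inf\{\rho:\inf_\Delta R(\Delta,\C,\rho)\le\delta\}$.

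\medskip
{\bf Classes of designs.} We study the class $\C_\infty$ of all positive definite matrices and, for $K>1$, the class
\[
\C_K=\{\Sigma\in\C_\infty:\ K^{-1}\|v\|^2\le v^T\Sigma v\le K\|v\|^2\ \text{ for all }v\in B_0(s)\}.
\]
This is the sparse Riesz condition \cite{ZH}, a standard assumption in sparse regression. On $\C_K$, separation in $\|\cdot\|_\Sigma$ is equivalent to separation in the $\ell_2$-norm. The condition does not bound the spectrum of $\Sigma$, and it allows the covariates to share many latent factors.

\section{Related work}

\paragraph{Independent covariates.} Detection boundaries were derived in \cite{ITV,ACP}, mostly for known $\sigma$. Our starting point is the paper of Carpentier, Collier, Comminges, Tsybakov and Wang \cite{CCCTW}. They treat unknown $\sigma$ and prove that
\begin{equation}\label{iso}
\rho_*^2(\{I_p\})\asymp \frac{s\log(1+\sqrt p/s)}{N}
\end{equation}
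when $s\log(ep/s)/N$ is small. For $s>\sqrt p$ this is of order $\sqrt p/N$.

\paragraph{Unknown covariance.} Multiple Fisher tests achieve $\rho^2\asymp s\log(ep/s)/N$ for every $\Sigma$ \cite{VV,V}. This matches \eqref{iso} when $s\le p^a$ with $a<1/2$, so the identity is a least favorable covariance in that zone. For $s>\sqrt p$, the rate $\sqrt p/N$ is attained if $p\le N/2$ (Fisher's test), if $\Sigma$ is known, or if its whole spectrum is bounded above and below \cite{VG,CV2}. When $p>N$ and $s>\sqrt p$, the best bounds we know for either $\C_K$ or $\C_\infty$ are
\[
\sqrt p/N\ \lesssim\ \rho_*^2\ \lesssim\ s\log(ep/s)/N .
\]
An unknown $\Sigma$ is known to make the estimation of functionals harder \cite{VG,KV}; see \cite{Lu,XH} for recent work on linear functionals. Those lower bounds use bounded spectra, for which detection pays no price.

\paragraph{Methods.} In the Gaussian sequence model with unknown variance, the rate $s^{1/2}p^{1/4}$ and its attainment by fourth moments are due to Carpentier and Verzelen \cite{CV1}. Selecting coordinates on an independent subsample follows \cite{CCCTW}. We also use the optimality condition for determinant maximization \cite{KW}, Maurey's sampling argument \cite{Pi} and the randomized range finder \cite{HMT}. Sparse directions of unusually small variance are used in \cite{KKMR,BDT} to argue that sparse regression is computationally hard. Our low-degree calculation builds on \cite{KWB,DKWB}.

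\section{Summary of the results}

Put $L=s\log(ep/s)$ and
\[
\psi_2=\sqrt p+\frac{p\sqrt L}{N},\qquad
\psi_4=\begin{cases}s\log(1+p/s^2)&\text{if } s\le\sqrt p,\\ s^{1/2}p^{1/4}&\text{if } s>\sqrt p.\end{cases}
\]
These are the rates of a quadratic and a quartic test. Assume that $L/N$ is small enough.

\begin{itemize}
\item {\bf Sparse Riesz designs.} For every $K>1$ we prove (Corollary~\ref{main}) that
\[
\rho_*^2(\C_K)\asymp \min(\psi_2,\psi_4)/N .
\]
For $s\le\sqrt p$ this agrees with \eqref{iso}. For $s>\sqrt p$ there are three regimes:
\[
\rho_*^2(\C_K)\asymp\begin{cases}
\sqrt p/N&\text{if } pL\le N^2,\\
p\sqrt L/N^2&\text{if } pL>N^2\text{ and } p^{3/4}\sqrt{\log(ep/s)}\le N,\\
s^{1/2}p^{1/4}/N&\text{if } p^{3/4}\sqrt{\log(ep/s)}>N.
\end{cases}
\]
Both previously known bounds are therefore off by a power of $N$ in general.

\item {\bf Arbitrary designs.} We construct a test that achieves $\psi_2/N$ for every $\Sigma$, however ill-conditioned. Hence the first two regimes hold for $\C_\infty$ as well. In particular, for both classes, if $s/\sqrt p\to\infty$ then ignorance of $\Sigma$ costs only a constant factor \emph{if and only if} $pL=O(N^2)$.

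\item {\bf Computation.} The optimal quadratic test searches over all supports. For $p\ge N$, polynomial-time tests achieve $\min(p/\sqrt N,\psi_4)/N$ on $\C_K$, and Theorem~\ref{th:ld} gives a matching low-degree lower bound for $s>\sqrt p$.
\end{itemize}

For example, let $p=N^{1.3}$ and $s=N^{0.9}$. Up to logarithms, $\rho_*^2$ is $N^{-0.35}$ for independent covariates and $N^{-0.25}$ for both $\C_K$ and $\C_\infty$. The low-degree threshold is $N^{-0.225}$.

Two questions remain open. For $\C_\infty$ our bounds leave a polynomial gap in the third regime, and a logarithmic gap when $s$ is just below $\sqrt p$. Also, a low-degree bound is evidence of computational hardness, not a proof of it.

\section{Assumptions and notation}

We assume throughout that $p\ge2$, $1\le s\le p$, and that the following holds.

\medskip\noindent{\bf Condition (P).} $L\le\kappa_0N$, where $\kappa_0>0$ is small enough in terms of $\delta$, and of $K$ in statements about $\C_K$.

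\medskip
This forces $N$ to be large. Note that $s\le L\le p$, $\psi_4\le L$ and $\binom ps\le e^L$. Set $\alpha=\delta/10$, and call an event \emph{likely} if its probability is at least $1-\alpha$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\delta$, and on $K$ when $\C_K$ is involved. Our tests may use $s$, $\delta$ and $K$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\op$ for the Euclidean, Frobenius and operator norms. If $M$ has singular values $\lambda_1\ge\lambda_2\ge\cdots$, then
\[
\tau_k(M)=\Big(\sum_{j>k}\lambda_j^2\Big)^{1/2}.
\]
This is the Frobenius distance from $M$ to the matrices of rank at most $k$, so $\tau_k$ is $1$-Lipschitz. For a symmetric $n\times n$ matrix $H$, let $H^\circ=H-n^{-1}\tr(H)I_n$.

Besides Gaussian concentration, we use two facts about an $h\times r$ standard Gaussian matrix $Z$ \cite{Ver,HMT}. For fixed $M$, $\E\|ZM\|_\op\le\|M\|_F+\sqrt h\|M\|_\op$. If $h\ge r$, all singular values of $Z$ are within $\sqrt r+t$ of $\sqrt h$ with probability at least $1-2e^{-t^2/2}$.

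\section{Generic tests}\label{sec:gen}

\subsection{Quadratic forms of the response}

For a symmetric $n\times n$ matrix $H$ and $y,\mu\in\R^n$, define a test and its \emph{gain} by
\[
\Delta(H,y)=\one\Big\{|y^TH^\circ y|>a\|H^\circ\|_F\frac{\|y\|^2}{n}\Big\},\qquad
G(H,\mu)=\frac{\mu^TH^\circ\mu}{\|H^\circ\|_F\|\mu\|^2},
\]
with the convention $0/0=0$.

\begin{proposition}\label{prop:quad}
There are $a,b>0$ depending only on $\alpha$ with the following property. Let $n\ge b$, let $H$ be fixed and let $y\sim\N(\mu,\sigma^2I_n)$. If $\mu=0$, then $\Delta(H,y)=0$ is likely. If $G(H,\mu)\ge b(\sigma^2/\|\mu\|^2+1/n)$, then $\Delta(H,y)=1$ is likely.
\end{proposition}

We apply this conditionally on $X$, with $H$ a function of $X$. The level is then controlled whatever the design.

\subsection{The test associated with a preliminary matrix}

Let $n$ be the largest even integer with $3n\le N$, and take disjoint subsamples $(X_i,Y_i)$, $i=1,2,3$, of size $n$. Let $k=\lfloor n/20\rfloor$, and let $X_2'$ consist of the first $2k+1$ rows of $X_2$.

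Given a $p\times p$ matrix $A\succeq0$, let $P$ be the orthogonal projector onto the range of $X_3AX_2'^T$. Let the rows of $O$ be an orthonormal basis of $\ker P$. Define
\[
\Delta_Q(A)=\max\big\{\Delta(P,Y_3),\ \Delta(OX_3AX_3^TO^T,\,OY_3)\big\}.
\]
The columns of $X_3AX_2'^T$ act as control variables. The first test looks for signal in their span, and the second works on the residuals. The level is at most $2\alpha$. The next theorem shows that the $k$ largest eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$ do no harm.

\begin{theorem}\label{th:gen}
For every $C_0\ge1$ there is $C_1$, depending only on $\alpha$ and $C_0$, such that the following holds. Let $A\succeq0$ be nonrandom, $B=n\Sigma^{1/2}A\Sigma^{1/2}$ and $u=\Sigma^{1/2}\theta/\|\theta\|_\Sigma$. Suppose that $\gamma\ge p^{-1/2}$, $C_1p\gamma\le n$, and
\[
uu^T\preceq C_0pB,\qquad \tau_k(B)\le C_0\gamma,\qquad n\|\theta\|_\Sigma^2\ge C_1\sigma^2p\gamma .
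\]
Then $\P_{\theta,\sigma,\Sigma}(\Delta_Q(A)=0)\le5\alpha$.
\end{theorem}

\section{Upper bounds for arbitrary covariance}\label{sec:arb}

If $\Sigma$ were known, the choice $A=\Sigma^{-1}/(np)$ would give the rate $\sqrt p/N$. We replace it by a matrix computed from $X_1$. Set $\gamma=\psi_2/p$ and
\begin{gather*}
\mathcal V=\{v\in B_0(s):\|X_1v\|=1\},\qquad \mathcal A=\operatorname{conv}\{vv^T:v\in\mathcal V\},\\
\mathcal F=\{A\in\mathcal A:\|(X_1AX_1^T)^\circ\|_F\le\gamma\}.
\end{gather*}
Almost surely $\mathcal F$ is compact and convex. If it is empty, put $\hat A=0$. Otherwise let $E$ be the sum of the ranges of its members. By convexity, some member has range $E$. Let $\hat A\in\mathcal F$ maximize the determinant of the restriction to $E$.

The directions that $\hat A$ fails to cover form the set
\[
\mathcal V_1=\{v\in\mathcal V:\ vv^T\not\preceq p\hat A\}.
\]
Let $\hat H$ be the point of smallest Frobenius norm in the closed convex hull of $\{(X_1vv^TX_1^T)^\circ:v\in\mathcal V_1\}$, with $\hat H=0$ if $\mathcal V_1$ is empty. Both optimizers are unique and are semialgebraic functions of $X_1$, hence measurable. Define
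\[
\Delta_2=\max\{\Delta(\hat H,Y_1),\ \Delta_Q(\hat A)\}.
\]

\begin{theorem}\label{th:arb}
If $\psi_2\le\kappa_0N$ and $\rho^2\ge C\psi_2/N$, then $R(\Delta_2,\C_\infty,\rho)\le\delta$. Moreover, under Condition (P) alone,
\[
\rho_*^2(\C_\infty)\le C\min(\psi_2,L)/N .
\]
\end{theorem}

\section{Upper bounds under the sparse Riesz condition}\label{sec:src}

Take five disjoint subsamples $(X_i,Y_i)$, $i=0,\dots,4$, of size $n=\lfloor N/5\rfloor$, and put $z^{(i)}=X_i^TY_i/\|Y_i\|$. Let $J$ be the set of indices of the $\min(p,s^2)$ largest values $|z^{(0)}_j|$. Define
\[
T=\sum_{j\in J}z_j^{(1)}z_j^{(2)}z_j^{(3)}z_j^{(4)},\qquad \Delta_4=\one\{T>a'\sqrt{|J|}\}.
\]

\begin{theorem}\label{th:src}
For a suitable constant $a'$, $R(\Delta_4,\C_K,\rho)\le\delta$ whenever $\rho^2\ge C\psi_4/N$.
\end{theorem}

\begin{corollary}\label{cor:poly}
Let $p\ge N$. One of the polynomial-time tests $\Delta_4$ and $\Delta_Q(I_p)$ has risk at most $\delta$ on $\C_K$ whenever $\rho^2\ge C\min(p/\sqrt N,\psi_4)/N$.
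\end{corollary}

\section{Lower bounds}\label{sec:low}

\begin{theorem}\label{th:low}
Let $K>1$, $s>\sqrt p$ and $\rho^2\le c\min(p\sqrt L/N,\psi_4)/N$. Then $\inf_\Delta R(\Delta,\C_K,\rho)>\delta$.
\end{theorem}

The construction adds $2N$ latent factors of strength $\e$ to independent covariates. They make the average variance of the entries of $X^TY/\|Y\|$ uncertain by $\e/\sqrt N$. This masks a signal of energy $p\e/\sqrt N$, provided that the loadings are orthogonal to $\theta$. That orthogonality is itself undetectable while $N\e^2\lesssim L$.

\begin{corollary}\label{main}
For every $K>1$,
\[
c\,\frac{\min(\psi_2,\psi_4)}N\le\rho_*^2(\C_K)\le C\,\frac{\min(\psi_2,\psi_4)}N .
\]
If $s>\sqrt p$ and $p^{3/4}\sqrt{\log(ep/s)}\le N$, then $\rho_*^2(\C_\infty)\asymp\psi_2/N$.
\end{corollary}

\begin{proof}
The upper bounds are Theorems \ref{th:arb} and \ref{th:src}. Theorem 6 of \cite{CCCTW} states that, for $\Sigma=I_p$ and any $\delta'\in(0,1)$, every test has risk at least $\delta'$ if $\rho^2\le c_{\delta'}\min\{s\log(1+\sqrt p/s)/N,1\}$. With $\delta'>\delta$, this gives the lower bound $c\psi_4/N$ for $s\le\sqrt p$ and $c\sqrt p/N$ for $s>\sqrt p$. In the second case, take the maximum with the bound of Theorem~\ref{th:low}. Finally, the conditions of the last claim imply $\psi_2\le2\psi_4$, and $\C_2\subset\C_\infty$.
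\end{proof}

\begin{theorem}\label{th:ld}
Let $K>1$, $N\le p<s^2$ and $\rho^2\le c\min(p/\sqrt N,\psi_4)/N$. There are laws $\mathbb Q_0$ and $\mathbb Q_1$ of $(X,Y)$ with the following properties. They are within total variation distance $\delta$ of, respectively, a mixture of the null distributions and a mixture of the alternatives in $R(\cdot,\C_K,\rho)$. Moreover,
\[
\Big|\int f\,d\mathbb Q_1\Big|\le2\Big(\int f^2\,d\mathbb Q_0\Big)^{1/2}
\]
for every $f\in L^2(\mathbb Q_0)$ that is, for fixed $Y$, a polynomial in $X$ of degree at most $s^2/N$.
\end{theorem}

\section{Proofs for Section \ref{sec:gen}}

\subsection{Proof of Proposition \ref{prop:quad}}

We may take $\sigma=1$, $H=H^\circ$ and $\|H\|_F=1$. Write $y=\mu+\xi$. The variable $\xi^TH\xi$ is centered with variance $2$. So with probability at least $1-\alpha/2$ we have $|\xi^TH\xi|\le C$ and $n/2\le\|\xi\|^2\le2n$. The choice $a=2C$ gives the first claim.

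On the same event, $\Delta(H,y)=0$ implies
\[
|\mu^TH\mu+2\mu^TH\xi|\le t:=C'(1+\|\mu\|^2/n).
\]
The variable inside the absolute value is normal with mean $m=\mu^TH\mu\ge bt/C'$. Let $b$ be so large that $m\ge2t/\alpha$. Whatever its variance, a normal density is at most $1/(2m)$ at distance $m/2$ or more from its mean. Hence the last display has probability at most $t/m\le\alpha/2$. \qed

\subsection{Proof of Theorem \ref{th:gen}}

In this proof, constants may also depend on $C_0$. Put $Z_2=X_2'\Sigma^{-1/2}$ and $Z_3=X_3\Sigma^{-1/2}$. Let $\Pi$ be the orthogonal projector onto the orthogonal complement of the range of $BZ_2^T$. Theorem 10.5 of \cite{HMT}, with target rank $k$ and $2k+1$ Gaussian vectors, states that
\[
\E\|\Pi B\|_F\le\sqrt2\,\tau_k(B).
\]
(If $2k+1>p$, then $\Pi B=0$ almost surely.) So it is likely that $\|\Pi B\|_F\le C\gamma$. We condition on such a $Z_2$.

The matrix $X_3AX_2'^T=n^{-1}Z_3(I-\Pi)BZ_2^T$ is a function of $Z_3(I-\Pi)$ and has the same range. Its rank $r$ is at most $\min(n/6,p)$.

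\medskip\noindent{\bf Case $\|\Pi u\|^2\le1/2$.} Let $\mu=X_3\theta=\|\theta\|_\Sigma Z_3u$. It is likely that $\|Z_3\Pi u\|^2\le0.6n$ and $\|Z_3u\|^2\ge0.9n$. Since $\|(I-P)Z_3u\|\le\|Z_3\Pi u\|$, we then have $\|P\mu\|^2\ge\|\mu\|^2/3$. Therefore
\[
G(P,\mu)\ge\frac{1/3-r/n}{\sqrt r}\ge\frac1{6\sqrt p}\ge\frac1{6p\gamma}.
\]

\medskip\noindent{\bf Case $\|\Pi u\|^2>1/2$.} Put $w=\Pi u/\|\Pi u\|$, $B'=\Pi B\Pi$ and $\beta=w^TB'w$. Then
\[
\|B'\|_F\le C\gamma,\qquad \beta=w^TBw\ge\frac{\langle w,u\rangle^2}{C_0p}\ge\frac1{2C_0p}.
\]
Condition on $Z_3(I-\Pi)$, which fixes $O$ and is independent of $Z_3\Pi$. Then $OZ_3=OZ_3\Pi$ has the law of $Z\Pi$, where $Z$ is an $n'\times p$ standard Gaussian matrix and $n'=n-r$. The matrix used by the second test is proportional to $H=ZB'Z^T$. Given the design, $OY_3\sim\N(\mu,\sigma^2I_{n'})$ with $\mu=\|\theta\|_\Sigma\|\Pi u\|\,g$ and $g=Zw$.

First, $\E\|H^\circ\|_F^2\le\E\|H-\tr(B')I\|_F^2=n'(n'+1)\|B'\|_F^2$. So it is likely that $\|H^\circ\|_F\le Cn\gamma$.

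Next, $Z^Tg/\|g\|=\|g\|w+\zeta$, where $\zeta\sim\N(0,I-ww^T)$ is independent of $g$. Hence
\[
\frac{\mu^TH^\circ\mu}{\|\mu\|^2}=\|g\|^2\beta+2\|g\|\,w^TB'\zeta+\zeta^TB'\zeta-\frac{\tr H}{n'} .
\]
The variable $w^TB'\zeta$ is centered with variance at most $\|B'w\|^2\le\beta\|B'\|_F$. The variables $\zeta^TB'\zeta$ and $\tr H/n'$ have means $\tr B'-\beta$ and $\tr B'$, and variances at most $2\|B'\|_F^2$. It is therefore likely that $n/2\le\|g\|^2\le2n$ and
\[
\frac{\mu^TH^\circ\mu}{\|\mu\|^2}\ge(n/2-1)\beta-C\sqrt{n\beta\gamma}-C\gamma\ge\frac{n\beta}4 .
\]
The last inequality holds for large $C_1$, because $n\beta\ge C_1\gamma/(2C_0)$. Thus $G(H,\mu)\ge c/(p\gamma)$.

\medskip
In both cases the gain is at least $c/(p\gamma)$ and $\|\mu\|^2\ge cn\|\theta\|_\Sigma^2$. For $C_1$ large, Proposition~\ref{prop:quad} applies conditionally on the design. \qed

\section{Proofs for Section \ref{sec:arb}}

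\subsection{Preliminary lemmas}

The first lemma shows that the directions missed by $\hat A$ are all detected by $\hat H$.

\begin{lemma}\label{lem:dich}
For every $v\in\mathcal V_1$, $G(\hat H,X_1v)\ge\gamma$.
\end{lemma}

\begin{proof}
We claim that no convex combination $A=\sum_iw_iv_iv_i^T$ with $w_i>0$ and $v_i\in\mathcal V_1$ belongs to $\mathcal F$. Suppose that one does. Then every $v_i$ lies in $E$. Since $v_iv_i^T\not\preceq p\hat A$, we have $v_i^T\hat A^+v_i>p$, where $\hat A^+$ is the pseudoinverse. So $\tr(\hat A^+A)>p$. But the derivative of the log-determinant on $E$ at $\hat A$, in the direction $A-\hat A$, is $\tr(\hat A^+A)-\dim E$. This is positive, which contradicts the maximality of $\hat A$.

Consequently $\|\hat H\|_F\ge\gamma$. Since $\hat H$ is traceless and is the projection of $0$ onto a closed convex set containing $(X_1vv^TX_1^T)^\circ$,
\[
(X_1v)^T\hat H(X_1v)=\langle\hat H,(X_1vv^TX_1^T)^\circ\rangle\ge\|\hat H\|_F^2.\qedhere
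\]
\end{proof}

It remains to show that the empirical constraint defining $\mathcal F$ controls a population quantity, although $\hat A$ depends on the data. Discarding the $k$ largest eigenvalues allows deviation probabilities of order $e^{-cn^2}$, which are small enough for a union bound.

\begin{lemma}\label{lem:tail}
Let $Z$ be an $h\times p$ standard Gaussian matrix and $M$ a fixed matrix with $p$ rows. For $1\le j\le h$ and $j'=\lfloor j/100\rfloor$,
\[
\P\big(\tau_{j'}(ZM)<\tfrac14\sqrt h\,\tau_j(M)\big)\le e^{-hj/20}.
\]
\end{lemma}

\begin{proof}
We may assume $\tau_j(M)>0$. Obtain $M_0$ from $M$ by replacing each singular value $\lambda_i$ by $\min(\lambda_i,\lambda_j)$, and put $F=\|M_0\|_F$. Then $F\ge\tau_j(M)$ and $\|M_0\|_\op\le F/\sqrt j$. Since $M_0M_0^T\preceq MM^T$,
\[
\tau_{j'}(ZM)\ge\tau_{j'}(ZM_0)\ge\|ZM_0\|_F-\sqrt{j'}\,\|ZM_0\|_\op .
\]
By concavity of the square root, $\E\|ZM_0\|_F\ge\sqrt{2h/\pi}\,F$. Also
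\[
\sqrt{j'}\,\E\|ZM_0\|_\op\le\sqrt{j'}\,(1+\sqrt{h/j})F\le\sqrt h\,F/5 .
\]
So $\E\tau_{j'}(ZM_0)\ge0.59\sqrt h\,F$. The map $Z\mapsto\tau_{j'}(ZM_0)$ is $(F/\sqrt j)$-Lipschitz, and Gaussian concentration gives the result.
\end{proof}

\begin{lemma}\label{lem:unif}
For every $\Sigma\in\C_\infty$, it is likely that both of the following hold:
\begin{gather}
\tfrac n4\|v\|_\Sigma^2\le\|X_1v\|^2\le4n\|v\|_\Sigma^2\quad\text{for all }v\in B_0(s),\label{rip}\\
\tau_k(n\Sigma^{1/2}A\Sigma^{1/2})\le C\Big(\|(X_1AX_1^T)^\circ\|_F+\frac{\sqrt L}n\Big)\quad\text{for all }A\in\mathcal A.\label{transfer}
\end{gather}
\end{lemma}

\begin{proof}
Let $Z=X_1\Sigma^{-1/2}$. For $|I|=s$, let $V_I$ be the image under $\Sigma^{1/2}$ of the vectors supported on $I$. The singular value bound for $Z$ on each $V_I$, a union bound and (P) give \eqref{rip} with probability at least $1-e^{-cn}$.

Let $\mathcal W$ be the union over $I$ of $1/2$-nets of the unit spheres of $V_I$, with $|\mathcal W|\le\binom ps5^s\le e^{3L}$. For an integer $m\ge1$, let $\mathcal M$ be the set of matrices
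\[
M=\frac{16}m\sum_{i=1}^mw_iw_i'^T,\qquad w_i,w_i'\in\mathcal W .
\]
This set is nonrandom and $|\mathcal M|\le e^{6mL}$.

Let $Z'$ and $Z''$ be the upper and lower halves of $Z$, each with $h=n/2$ rows, and let $k'=\lfloor k/100\rfloor$. Apply Lemma~\ref{lem:tail} to $Z''$ and $M^T$ with $j=k$. Then apply it, conditionally on $Z''$, to $Z'$ and $MZ''^T$ with $j=k'$. For a fixed $M$ we get
\begin{equation}\label{small}
\|Z'MZ''^T\|_F\ge\tfrac14\sqrt h\,\tau_{k'}(MZ''^T)\ge\tfrac n{32}\tau_k(M)
\end{equation}
with probability at least $1-2e^{-c_1n^2}$, where $c_1>0$ is absolute. Take $m=\lfloor c_1n^2/(12L)\rfloor$, which is at least $1$ by (P). Then it is likely that \eqref{rip} holds and that \eqref{small} holds for all $M\in\mathcal M$. We work on this event.

Let $A\in\mathcal A$ and $B=n\Sigma^{1/2}A\Sigma^{1/2}$. By \eqref{rip}, $B$ is a convex combination of matrices $xx^T$, where $x$ belongs to some $V_I$ and $\|x\|\le2$. The convex hull of a $1/2$-net of a unit sphere contains the ball of radius $1/2$, so $x\in4\operatorname{conv}\mathcal W$. Hence $B=16\,\E_*[ww'^T]$ for some distribution of $(w,w')$ on $\mathcal W^2$.

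Form $M\in\mathcal M$ from $m$ independent draws of $(w,w')$. Since $\|Zw\|^2\le4n$ on $\mathcal W$,
\[
\E_*\big[\|M-B\|_F^2+n^{-2}\|Z'(M-B)Z''^T\|_F^2\big]\le C/m .
\]
Choose a realization $M$ for which the bracket is at most $C/m$. By \eqref{small},
\[
\tau_k(B)\le\tau_k(M)+\frac C{\sqrt m}\le\frac{32}n\|Z'BZ''^T\|_F+\frac{C'}{\sqrt m}.
\]
Finally, $n^{-1}Z'BZ''^T$ is an off-diagonal block of $(X_1AX_1^T)^\circ$. This proves \eqref{transfer}.
\end{proof}

\subsection{Proof of Theorem \ref{th:arb}}

The level of $\Delta_2$ is at most $3\alpha$. Under the alternative, condition on an $X_1$ satisfying Lemma~\ref{lem:unif}, and put $v=\theta/\|X_1\theta\|\in\mathcal V$. Recall that $p\gamma=\psi_2\le\kappa_0N$ and $\gamma\ge p^{-1/2}$.

If $v\in\mathcal V_1$, Lemma~\ref{lem:dich} gives $G(\hat H,X_1\theta)\ge\gamma\ge1/\psi_2$. Also $\|X_1\theta\|^2\ge n\sigma^2\rho^2/4$. By Proposition~\ref{prop:quad}, it is likely that $\Delta(\hat H,Y_1)=1$.

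If $v\notin\mathcal V_1$, then $vv^T\preceq p\hat A$. Put $B=n\Sigma^{1/2}\hat A\Sigma^{1/2}$. By \eqref{rip} we have $uu^T\preceq4pB$, and by \eqref{transfer} we have $\tau_k(B)\le C\gamma$. Theorem~\ref{th:gen} applies, because $\hat A$ depends only on $X_1$.

The total risk is at most $9\alpha\le\delta$. This proves the first claim, and also the second when $\psi_2\le L$.

The bound $CL/N$ is known \cite{VV,V}, and we recall the argument. Let $P_I$ project onto the columns of $X$ indexed by $I$, and reject if $\max_{|I|=s}\|P_IY\|^2>a''L\|Y\|^2/N$. It is likely that $\max_I\|P_I\xi\|\le C\sqrt L$ and $N/2\le\|\xi\|^2\le2N$. This controls the level for a large constant $a''$. On the same event the test rejects if $\|X\theta\|(1-\sqrt{a''L/N})>C'\sigma\sqrt L$. By (P), this is likely when $\rho^2\ge CL/N$. \qed

\section{Proofs for Section \ref{sec:src}}

\subsection{Proof of Theorem \ref{th:src}}

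Put $\nu^2=\sigma^2+\|\theta\|_\Sigma^2$ and $m=\sqrt n\,\Sigma\theta/\nu$. Conditionally on $Y$,
\[
z^{(i)}=c_im+\zeta^{(i)},\qquad c_i=\frac{\|Y_i\|}{\nu\sqrt n},
\]
where the $\zeta^{(i)}$ are independent $\N(0,\Gamma)$ vectors and $\Gamma=\Sigma-\nu^{-2}\Sigma\theta\theta^T\Sigma\preceq\Sigma$.

For $|I|\le s$, the Cauchy--Schwarz inequality gives $\sum_{l\in I}\Gamma_{jl}^2\le\Gamma_{jj}\|\Gamma_{II}\|_\op\le K^2$. So in each row of $\Gamma$, the $s$ largest entries in absolute value have fourth powers summing to at most $K^4$. Each remaining entry has square at most $K^2/s$. Since $|J|\le s^2$,
\[
V:=\sum_{j,l\in J}\Gamma_{jl}^4\le2K^4|J| .
\]
If $\theta=0$, then $T$ is conditionally centered with variance $V$. So the level is at most $\alpha$ for $a'$ large.

Under the alternative, it is likely that all $c_i$ lie in $[1/2,2]$. Condition on such a $Y$, and let $S=\sum_{j\in J}m_j^4$. Given $J$, the mean of $T$ is at least $S/16$. By H\"older's inequality, its variance is
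\[
\sum_{j,l\in J}\Big[\prod_{i=1}^4(c_i^2m_jm_l+\Gamma_{jl})-\prod_{i=1}^4c_i^2m_jm_l\Big]\le C\sum_{r=1}^4S^{(4-r)/2}V^{r/4}.
\]
Hence there is a constant $C_2$ such that rejection is likely whenever $S\ge C_2\sqrt{|J|}$.

We now check this inequality. Let $I$ be the support of $\theta$. Then
\[
\lambda:=\sum_{j\in I}m_j^2\ge\frac{\langle m,\theta\rangle^2}{\|\theta\|^2}\ge\frac{n\|\theta\|_\Sigma^2}{K\nu^2}\ge\frac n{2K}\min(\rho^2,1).
\]
By (P) and the assumption on $\rho$, we can make $\lambda/\psi_4$ exceed any given constant. If $s>\sqrt p$, then $J=\{1,\dots,p\}$ and $S\ge\lambda^2/s\ge C_2\sqrt p$, as required.

Let $s\le\sqrt p$, so that $|J|=s^2$. Put $t^2=C_3\log(1+p/s^2)$. Choose $C_3$ so large that $t^4\ge2C_2$ and $\P(|\zeta^{(0)}_j|>t)\le\alpha s^2/(2p)$ for all $j$. We may assume $\lambda\ge128st^2$. The indices $j\in I$ with $|m_j|\ge8t$ then contribute at least $\lambda/2$ to $\lambda$. Let $I'$ consist of those among them with $|\zeta_j^{(0)}|\le t$.

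By Markov's inequality, each of the following is likely:
\[
\sum_{j\in I'}m_j^2\ge\lambda/4,\qquad \#\{j:|\zeta_j^{(0)}|>t\}\le s^2/2 .
\]
If $I'\subset J$, then $S\ge(\lambda/4)^2/s\ge st^4$. Otherwise $J$ omits an index with $|z_j^{(0)}|\ge3t$, so $|z_j^{(0)}|\ge3t$ on all of $J$. At least $s^2/2$ indices of $J$ then have $|m_j|\ge t$. In both cases $S\ge st^4/2\ge C_2\sqrt{|J|}$. \qed

\subsection{Proof of Corollary \ref{cor:poly}}

If $\psi_4\le p/\sqrt N$, use Theorem~\ref{th:src}. Otherwise $p/\sqrt N\le L\le\kappa_0N$. Apply Theorem~\ref{th:gen} with $\gamma=N^{-1/2}$ and $A=I_p/(np)$, which defines the same test as $I_p$. Here $B=\Sigma/p$, so
\[
\tau_k(B)\le\frac{\tr B}{\sqrt k}\le\frac K{\sqrt k},\qquad u^TB^{-1}u=\frac{p\|\theta\|^2}{\|\theta\|_\Sigma^2}\le Kp .
\]
The second inequality is equivalent to $uu^T\preceq KpB$. \qed

\section{Proofs of the lower bounds}

We may assume that $s$ divides $p$. Indeed, we can use the first $s\lfloor p/s\rfloor\ge p/2$ covariates and let the others be independent standard normal under both hypotheses. This changes $p$, $L$ and $\psi_4$ by bounded factors.

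Let $\e_0$ be a small constant depending on $\delta$ and $K$. Throughout this section we assume that $s>\sqrt p$ and
\begin{equation}\label{star}
0<\e\le\e_0,\qquad N\rho^2\le\e_0\min\big(\e p/\sqrt N,\ s^{1/2}p^{1/4}\big).
\end{equation}
In particular $N\rho^2\le\e_0s$. The constants $c,C$ in the estimates below are absolute.

\subsection{The priors and a reduction}

Divide the coordinates into $s$ blocks of equal size. Form a unit vector $v$ by choosing, independently in each block, one coordinate uniformly at random and setting it to $\pm s^{-1/2}$ with a random sign. Put $\Pi_v=I-vv^T$, and let $U$ be an independent $p\times2N$ standard Gaussian matrix. The two priors are
\begin{align*}
H_0:&\quad\Sigma=I+\tfrac\e{2N}UU^T,&&\theta=0,&&\sigma^2=1;\\
H_1:&\quad\Sigma=I+\tfrac\e{2N}\Pi_vUU^T\Pi_v+\rho^2vv^T,&&\theta=\tfrac\rho{1+\rho^2}v,&&\sigma^2=\tfrac1{1+\rho^2}.
\end{align*}
Under $H_1$ we have $\Sigma\theta=\rho v$, $\|\theta\|_\Sigma=\sigma\rho$ and $\sigma^2+\|\theta\|_\Sigma^2=1$.

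By (P) and a union bound, $\|U^Tw\|^2\le8N\|w\|^2$ for all $2s$-sparse $w$ with probability at least $1-e^{-cN}$. If $w\in B_0(s)$, then $\Pi_vw$ is $2s$-sparse. So on this event, under both priors,
\[
1\le w^T\Sigma w\le1+4\e+\rho^2\le K
\]
for all unit vectors $w\in B_0(s)$. Conditioning the priors on this event yields admissible mixtures, and changes the laws of the data by at most $e^{-cN}$ in total variation. We work with the unconditioned mixtures $\mathbb P_0$ and $\mathbb P_1$.

\begin{lemma}\label{lem:red}
There are laws $\mathbb Q_0,\mathbb Q_1$ with $\|\mathbb P_i-\mathbb Q_i\|_{TV}\le C\e_0+Ce^{-cN}$ and the following structure. There is a random matrix $\Omega$ such that $(Y,\Omega)$ has the same law under both. Given $(Y,\Omega)$, an invertible $N\times N$ matrix transforms $X$ into a matrix with rows $x_1,\dots,x_N$ such that:
\begin{itemize}
\item under $\mathbb Q_0$, the rows are independent, $x_1\sim\N(0,(1+\lambda/p)I)$ and $x_i\sim\N(0,I)$ for $i\ge2$;
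\item under $\mathbb Q_1$, $v$ has its prior law and, given $v$, the rows are independent, $x_1\sim\N(\sqrt\lambda v,I)$ and $x_i\sim\N(0,I-d_ivv^T)$ for $i\ge2$.
\end{itemize}
The transformation and the numbers $\lambda\in[0,2N\rho^2]$ and $d_i\in[0,4\e]$ depend only on $(Y,\Omega)$.
\end{lemma}

\begin{proof}
Under both mixtures $Y\sim\N(0,I_N)$. Let $Z$ and $W$ be standard Gaussian matrices of sizes $N\times p$ and $N\times2N$, independent of each other and of $(Y,U,v)$. We can write
\[
X=Z+\sqrt{\tfrac\e{2N}}\,WU^T\quad\text{under }\mathbb P_0,\qquad
X=\rho Yv^T+Z+\sqrt{\tfrac\e{2N}}\,WU^T\Pi_v\quad\text{under }\mathbb P_1 .
\]
Put $\Omega=I+\frac\e{2N}WW^T$ and integrate over $U$ and $Z$. Under $\mathbb P_0$, given $(Y,\Omega)$, the columns of $X$ are independent $\N(0,\Omega)$ vectors.

\emph{Modifying the null.} Replace this column covariance by $\Omega+\rho^2YY^T/p$. This amounts to adding $\eta yy^T$ to the Wishart matrix $S=WW^T$, where
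\[
y=Y/\|Y\|,\qquad \eta=2N\rho^2\|Y\|^2/(\e p).
\]
In an orthonormal basis starting with $y$, the Schur complement $S_{11}-S_{12}S_{22}^{-1}S_{21}$ has the $\chi^2_{N+1}$ law and is independent of $(S_{12},S_{22})$. The modification only shifts this variable by $\eta$. Its density is unimodal and bounded by $C/\sqrt N$. So the total variation cost is at most
\[
C\,\E\eta/\sqrt N\le CN^{3/2}\rho^2/(\e p)\le C\e_0 .
\]

\emph{Whitening.} At a cost of $Ce^{-cN}$, condition both laws on $\|Y\|^2\le2N$ and $\|W\|_\op^2\le8N$. Put
\[
\tilde X=\Omega^{-1/2}X,\qquad\mu=\rho\,\Omega^{-1/2}Y,\qquad\lambda=\|\mu\|^2,\qquad F=I-\Omega^{-1}.
\]
Then $\lambda\le2N\rho^2$ and $0\preceq F\preceq4\e I$. Under the modified null, which we call $\mathbb Q_0$, the columns of $\tilde X$ are independent $\N(0,I+\mu\mu^T/p)$ vectors. Under the alternative, given $v$, the matrix $\tilde X\Pi_v$ has the law of $Z\Pi_v$ and is independent of $\tilde Xv\sim\N(\mu,I-F)$.

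\emph{Modifying the alternative.} Let $w=\mu/\|\mu\|$. Replace $F$ by $F'=(I-ww^T)F(I-ww^T)$, and call the resulting law $\mathbb Q_1$. We have $\|F-F'\|_F\le2\|Fw\|\le8\e$, and both covariances lie between $I/2$ and $I$. By Pinsker's inequality the cost is at most $C\e$.

Finally, express $\tilde X$ in an orthonormal eigenbasis of $F'$ starting with $w$. This gives the stated laws, with $d_2,\dots,d_N$ the remaining eigenvalues of $F'$.
\end{proof}

\subsection{The second moment}

Fix $(Y,\Omega)$. Let $\ell_v$ be the density with respect to $\mathbb Q_0$ of the law $\mathbb Q_1$ given $v$. Let $v'$ be an independent copy of $v$, and put $q=\langle v,v'\rangle$ and $h=\lambda/p$. Gaussian integration, row by row, gives $\int\ell_v\ell_{v'}\,d\mathbb Q_0=\Phi(q)\Psi(q)$, where
\begin{gather*}
\Phi(q)=\Big(1+\frac{h^2}{1+2h}\Big)^{p/2}\exp\Big(tq-\frac{ph^2}{1+2h}\Big),\qquad t=\lambda\frac{1+h}{1+2h},\\
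\Psi(q)=\prod_{i=2}^N(1-d_i^2q^2)^{-1/2}.
\end{gather*}
Set $\omega=16N\e^2$. By \eqref{star},
\begin{equation}\label{smallness}
t\le\lambda\le s,\qquad\frac{\lambda^4}{s^2p}\le16\e_0^4,\qquad\frac{t^2\omega}{p^2}\le64\e_0^6 .
\end{equation}

The next lemma shows that the extra variance of $x_1$ under $\mathbb Q_0$ cancels the usual term $t^2/(2p)$.

\begin{lemma}\label{lem:mgf}
We have
\[
\log\E\big[\Phi(q)e^{xq}\big]\le32\e_0^4+\frac{tx}p+\begin{cases}2x^2/p&\text{if }|x|\le s,\\9x^2/L&\text{for all }x\in\R.\end{cases}
\]
\end{lemma}

\begin{proof}
Since $\log(1+y)\le y$ and $\frac{t^2}{2p}=\frac{ph^2}{2(1+2h)}\big(1+\frac{h^2}{1+2h}\big)$,
\[
\log\Phi(q)\le tq-\frac{ph^2}{2(1+2h)}\le tq-\frac{t^2}{2p}+\frac{\lambda^4}{s^2p}.
\]
In the last step we used $ph^4=\lambda^4/p^3\le\lambda^4/(s^2p)$. With $\pi_0=s/p$, independence of the blocks gives
\[
\Lambda(x):=\log\E e^{xq}=s\log\big(1+\pi_0(\cosh(x/s)-1)\big).
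\]
For $|y|\le2$ we have $\cosh y-1\le y^2/2+y^4/12$. So for $|x|\le s$,
\[
\Lambda(t+x)\le\frac{(t+x)^2}{2p}+\frac{8(t^4+x^4)}{12s^2p}\le\frac{t^2}{2p}+\frac{\lambda^4}{s^2p}+\frac{tx}p+\frac{2x^2}p .
\]
With \eqref{smallness}, this proves the first bound. Since $L\le p$, it also proves the second for $|x|\le s$.

Next let $\ell=\log(e/\pi_0)=L/s$. If $|y|\le\ell/2$, then
\[
\pi_0(\cosh y-1)\le\tfrac12\pi_0y^2e^{\ell/2}=\tfrac12y^2e^{1-\ell/2}\le y^2/\ell .
\]
If $|y|>\ell/2$, then $\log(1+\pi_0(\cosh y-1))\le|y|\le2y^2/\ell$. Hence $\Lambda(x)\le2x^2/L$ for all $x$. For $|x|>s$ this gives $\Lambda(t+x)\le8x^2/L\le tx/p+9x^2/L$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:low}}

Take $\e=\e_0\sqrt{L/N}$. Then \eqref{star} holds for $c$ small, and $\omega=16\e_0^2L$. With $g\sim\N(0,1)$,
\[
\Psi(q)\le e^{\omega q^2}=\E_g\,e^{\sqrt{2\omega}gq}.
\]
By Lemma~\ref{lem:mgf} and \eqref{smallness}, conditionally on $(Y,\Omega)$,
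\[
1+\chi^2(\mathbb Q_1,\mathbb Q_0)=\E[\Phi(q)\Psi(q)]\le e^{32\e_0^4}\,\E_g\exp\Big(\frac{t\sqrt{2\omega}}p\,g+288\e_0^2g^2\Big)\le1+C\e_0^2 .
\]
Together with Lemma~\ref{lem:red}, this shows that the two admissible mixtures are within $C\e_0+Ce^{-cN}$ in total variation. Every test therefore has risk at least $1-C\e_0-Ce^{-cN}$. This exceeds $\delta$ when $\e_0$ and $\kappa_0$ are small. \qed

\subsection{Proof of Theorem \ref{th:ld}}

Take $\e=\e_0$, so that \eqref{star} holds for $c$ small, and let $\mathbb Q_0,\mathbb Q_1$ be given by Lemma~\ref{lem:red}. After the reduction to $s\mid p$ we have $N\le2p$, so $\omega\le32\e_0^2p$. Let $D=\lfloor s^2/N\rfloor$, and note that $1\le D\le N$.

Fix $(Y,\Omega)$ and the discarded covariates. Then $f$ is a polynomial of degree at most $D$ in $x_2,\dots,x_N$, with coefficients depending on $x_1$. By the Cauchy--Schwarz inequality, it suffices to show that the projection of $\E_v\ell_v$ onto such functions has squared norm at most $4$ in $L^2(\mathbb Q_0)$.

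For $i\ge2$, the $i$th factor of $\ell_v$ depends only on $\langle x_i,v\rangle$. The orthonormal Hermite polynomials satisfy $\E[h_j(\langle x_i,v\rangle)h_l(\langle x_i,v'\rangle)]=q^j\one\{j=l\}$. So the squared norm equals $\E[\Phi(q)\Psi_D(q)]$, where $\Psi_D$ is the Taylor polynomial of $\Psi$ of degree $D$.

For $j\le N/2$, the coefficient of $q^{2j}$ in $\Psi$ is at most
\[
\frac{(4\e)^{2j}}{j!}\prod_{l=0}^{j-1}\Big(\frac N2+l\Big)\le\frac{\omega^j}{j!}=\frac{\E(\sqrt{2\omega}g)^{2j}}{(2j)!}.
\]
For $2j\le D$ we have $\E[g^{2j}\one\{g^2>4D\}]\le\frac{2j+1}{4D}\E g^{2j}\le\frac12\E g^{2j}$. By the symmetry of $g$,
\[
\Psi_D(q)\le2\,\E_g\big[e^{\sqrt{2\omega}gq}\,\one\{g^2\le4D\}\big].
\]
On the event $g^2\le4D$ we have $2\omega g^2\le128\e_0^2ND\le s^2$. The first bound of Lemma~\ref{lem:mgf} and \eqref{smallness} now give
\[
\E[\Phi(q)\Psi_D(q)]\le2e^{32\e_0^4}\,\E_g\exp\Big(\frac{t\sqrt{2\omega}}p\,g+128\e_0^2g^2\Big)\le4 .
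\]
Integrating over the conditioning variables and using Jensen's inequality completes the proof. \qed

\end{document}
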